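\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\hs}{\hat{s}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uu}{\underline{u}}
\newcommand{\al}{\alpha}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof of the Erasure-Correcting Capability of
Extended Integrated Interleaved Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Blaum and Hetzler on the
erasure patterns corrected by Extended Integrated Interleaved (EII)
codes. The proof writes down, as a product of linear factors, a parity
check that involves exactly one erased symbol. It uses no Vandermonde
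system, no decoder for the component codes and no knowledge of their
minimum distance, and it gives a formula for each erased symbol. The
same parity checks yield the dimension, the minimum distance and the
transposition theorem for EII codes. A version of the proof for
arbitrary nested component codes is also given.
\end{abstract}

\section{Introduction}
\label{intro}

Storage systems call for codes that repair a few erasures from a small
group of symbols and keep shared parities in reserve for heavier losses.
Integrated Interleaved (II) codes~\cite{hapkt,tk,w} do this over a small
field. Their codewords are $m\times n$ arrays whose rows lie in a common
code, while some weighted sums of the rows lie in smaller codes. Blaum
and Hetzler~\cite{bh2} introduced Extended Integrated Interleaved (EII)
codes, a family containing both II codes and product codes. Their main
result~\cite[Theorem~6]{bh2} is that the code with parameter vector $\uu$
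corrects every pattern in which the numbers of erasures in the rows,
taken in some order, are bounded by the entries of $\uu$. The purpose of
this paper is to give a simpler proof of that theorem.

The earlier proofs known to us reduce the problem to decoding the
component codes. The proof in~\cite{bh2}, like the one for II codes
in~\cite{bh} and the later one for arbitrary nested codes
in~\cite[Theorem~2]{b2}, first decodes the lightly damaged rows. It then
orders the other rows, triangulates a Vandermonde system, decodes the last
line of the triangular system in a component code, subtracts the known
rows, and continues by induction. Huang, Yaakobi and Siegel~\cite{hys}
identify II codes as generalized tensor product codes, which they decode
by alternating a vertical decoder on syndromes with a coset decoder on
rows. In~\cite{b1}, an EII code is written as a direct sum of 1-level
codes and decoded recursively.

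We bypass the component codes. In any of the patterns above, one erasure
can be separated from all the others by crossing out a few rows and
columns. The product of one linear factor for each line crossed out is a
parity check of the code, and that check determines the remaining erased
symbol. Apart from linearity, the only algebraic fact needed is that a
product of field elements is zero exactly when one of the factors is zero.

The ingredients are classical. Each of the two polynomials in our check is
an erasure locator, as in Forney's work on BCH codes~\cite{f}. Generalized
concatenations of Reed-Solomon (RS) codes were described by polynomials
in two variables by Saints and Heegard~\cite{sh}; see~\cite{lms} for the
wider class of monomial-Cartesian codes, and~\cite{b2,hys} for
parity-check matrices of II and EII codes. The closest idea comes from
interpolation at points lying on parallel lines: our products of linear
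factors are the Newton basis used for that problem by Gasca and
Maeztu~\cite{gm} (see also the survey~\cite{gs}). Our contribution is to
observe that this device proves the theorem of Blaum and Hetzler straight
from the definition of the code. None of the cited results is used in
the proofs.

Section~\ref{EII} contains the new proof, followed by short proofs of the
other structural theorems on EII codes in~\cite{bh2}.
Section~\ref{nested} treats arbitrary nested codes, and
Section~\ref{conclusions} concludes. The bounds and optimal constructions
for extended product codes in~\cite[Section~III]{bh2} are a separate
topic, which we do not consider.

\section{Extended Integrated Interleaved (EII) Codes}
\label{EII}

Subsection~\ref{def} recalls the definition of the codes, and
Subsection~\ref{decoding} proves the main theorem from that definition
alone. Subsection~\ref{dimdist} derives the dimension and the minimum
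distance. Subsection~\ref{transp} deals with transpose arrays and with the
relation to iterative decoding.

\subsection{Definition of EII Codes}
\label{def}

The following is Definition~1 of~\cite{bh2}, except that the field may
have any characteristic. Throughout, the row index $j$ runs from $0$ to
$m-1$ and the column index $k$ from $0$ to $n-1$.

\begin{definition}
\label{defEII}
Let $t\geq 1$ and $0\leq u_0<u_1<\cdots<u_t=n$ be integers. Let
$s_0,\ldots,s_{t-1}\geq 1$ and $s_t\geq 0$ be integers, and put
\[
\hs_i=s_i+s_{i+1}+\cdots+s_t,\qquad m=\hs_0.
\]
Write $\uu$ for the non-decreasing vector of length $m$ in which $u_i$
occurs $s_i$ times. Fix $\al\in GF(q)$ of order at least $\max\{m,n\}$.
For $0\leq i<t$, let $\C_i$ be the RS code of all vectors
$(w_0,\ldots,w_{n-1})$ over $GF(q)$ with
\begin{equation}
\label{RS}
\sum_k\al^{ek}w_k=0\qquad\text{for } 0\leq e<u_i,
\end{equation}
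and let $\C_t=\{0\}$. The $t$-level EII code $\C(n,\uu)$ consists of the
$m\times n$ arrays $(c_{j,k})$ whose rows $\uc_j$ lie in $\C_0$ and
satisfy, for $1\leq i\leq t$,
\begin{equation}
\label{sums}
\sum_j\al^{rj}\uc_j\in\C_i\qquad\text{for } 0\leq r<\hs_i.
\end{equation}
\end{definition}

Note that~(\ref{RS}) also holds on $\C_t=\{0\}$, and that~(\ref{sums})
also holds for $i=0$, since every row is in $\C_0$.

\subsection{Erasure Decoding of EII Codes}
\label{decoding}

The main theorem says that the code tolerates $u_0$ erasures in every row
and, simultaneously for each $i\geq 1$, as many as $u_i$ erasures in each
of $s_i$ arbitrary rows. We record the allowance used by a row as its
\emph{level}.

\begin{theorem}[{\cite[Theorem~6]{bh2}}]
\label{main}
Give each row of an array in $\C(n,\uu)$ a level in $\{0,1,\ldots,t\}$,
with at most $s_i$ rows of level $i$ for $1\leq i\leq t$. If every row of
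level $i$ has at most $u_i$ erasures, $0\leq i\leq t$, then all the
erasures can be corrected.
\end{theorem}

\pf For $0\leq i\leq t$ and polynomials $f$ and $g$ over $GF(q)$, every
array in the code satisfies
\begin{equation}
\label{check}
\sum_{j,k}f(\al^j)\,g(\al^k)\,c_{j,k}=0
\qquad\text{whenever } \deg f<\hs_i \text{ and } \deg g<u_i.
\end{equation}
For $f=x^r$ and $g=y^e$ this is~(\ref{RS}) applied to the vector
in~(\ref{sums}), and the general case follows by linearity.

Choose an erased location $(a,b)$ whose row has the least possible level
$i$. Let $A$ be the set of the other rows containing erasures, and $B$ the
set of the other erased columns in row $a$. Every row with erasures has
level at least $i$, and there are at most $\hs_i$ rows of such levels, so
$|A|<\hs_i$. Row $a$ has level $i$, so $|B|<u_i$. Hence~(\ref{check})
applies to
\begin{equation}
\label{fg}
f(x)=\prod_{j\in A}(x-\al^j),\qquad g(y)=\prod_{k\in B}(y-\al^k).
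\end{equation}
Since $\al$ has order at least $\max\{m,n\}$, the coefficient
$f(\al^j)g(\al^k)$ is zero exactly when $j\in A$ or $k\in B$. It is
therefore non-zero at $(a,b)$ and zero at every other erased location,
and~(\ref{check}) determines $c_{a,b}$. The remaining erasures still
satisfy the hypothesis, so we repeat until none is left. \eop

The proof is constructive. Solving~(\ref{check}) for the erased symbol
gives
\begin{equation}
\label{formula}
c_{a,b}=-\sum_{\substack{j\notin A,\ k\notin B\\ (j,k)\neq(a,b)}}
\frac{f(\al^j)\,g(\al^k)}{f(\al^a)\,g(\al^b)}\;c_{j,k}.
\end{equation}
This identity holds, with $f$ and $g$ as in~(\ref{fg}), for any set $A$ of
rows and any set $B$ of columns such that $a\notin A$, $b\notin B$, and
$|A|<\hs_i$ and $|B|<u_i$ for some $i$. When $i=0$ we may put all the rows
other than $a$ in $A$. Then~(\ref{formula}) reads row $a$ only, so rows of
level $0$ are still repaired locally.

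\begin{example}
\label{ex1}
We revisit Example~7 of~\cite{bh2}. The code is $\C(7,(1,1,3,4,7,7))$ over
$GF(8)$ with $\al^3=\al+1$, so $u_1=3$ and $\hs_1=4$. After the local
repair of rows $0$ and $5$, the erasures are those marked $E$ on the left
below. Rows $1,2,3,4$ have levels $3,2,1,3$. We take $(a,b)=(3,0)$, so that
$i=1$, $A=\{1,2,4\}$ and $B=\{3,5\}$. Then $f(x)=x^3+x+1$ and
$g(y)=y^2+\al^2y+\al$, and the coefficients $f(\al^j)g(\al^k)$ are shown on
the right.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & & & & & & \\ \hline
E&E&E&E&E&E&E\\ \hline
 &E&E& &E& &E\\ \hline
E& & &E& &E& \\ \hline
E&E&E&E&E&E&E\\ \hline
 & & & & & & \\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\al^5&\al^6&\al&0&\al^6&0&\al^5\\ \hline
0&0&0&0&0&0&0\\ \hline
0&0&0&0&0&0&0\\ \hline
\al^2&\al^3&\al^5&0&\al^3&0&\al^2\\ \hline
0&0&0&0&0&0&0\\ \hline
1&\al&\al^3&0&\al&0&1\\ \hline
\end{array}
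\]
The only erased symbol in this check is $c_{3,0}$. In~\cite{bh2}, the same
symbol is found by triangulating a $4\times 6$ system to reach
$\uc_3+\al^3\uc_0+\al^5\uc_5\in\C_1$ and then running an RS decoder. Here
the values of $f$ give that combination at once, up to the factor $\al^4$,
and $g$ takes the place of the decoder. \eop
\end{example}

\subsection{Dimension, Encoding and Minimum Distance of EII Codes}
\label{dimdist}

Theorem~\ref{main} used only that the checks~(\ref{check}) hold on the
code. For the remaining properties we also need that they define it.

\begin{lemma}
\label{char}
An $m\times n$ array is in $\C(n,\uu)$ if and only if it
satisfies~(\ref{check}) for all $0\leq i\leq t$.
\end{lemma}

\pf Necessity was shown above, so assume~(\ref{check}). For $1\leq i<t$,
the choice $f=x^r$, $g=y^e$ gives~(\ref{sums}). For $i=0$, the choice
$f=\prod_{j\neq a}(x-\al^j)$, $g=y^e$ shows that row $a$ is in $\C_0$, for
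each $a$. For $i=t$, the choice $f=x^r$, $g=\prod_{k\neq b}(y-\al^k)$ shows
that entry $b$ of $\sum_j\al^{rj}\uc_j$ is zero, for each $b$. \eop

\begin{theorem}[{\cite[Theorem~12]{bh2}}]
\label{dim}
The code $\C(n,\uu)$ has dimension $mn-N$, where $N=\sum_{i=0}^ts_iu_i$.
\end{theorem}

\pf By Lemma~\ref{char} and linearity, the checks~(\ref{check}) with
$f=x^r$ and $g=y^e$ form a parity-check matrix. Put $\hs_{t+1}=0$. For each
of the $s_i$ exponents $r$ with $\hs_{i+1}\leq r<\hs_i$, the exponents $e$
that occur are $0,1,\ldots,u_i-1$. The matrix thus has $N$ rows. Now give
level $i$ to exactly $s_i$ rows of the array, for each $i$, and mark $u_i$
locations in every row of level $i$. By Theorem~\ref{main}, no non-zero
codeword is supported on the $N$ marked locations. The corresponding $N$
columns of the matrix are therefore independent, and its rank is $N$. \eop

The unmarked locations can consequently hold arbitrary data, and
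(\ref{formula}) encodes by filling in the marked ones.

\begin{theorem}[{\cite[Theorem~15]{bh2}}]
\label{dist}
The minimum distance of $\C(n,\uu)$ is
\[
\min_{0\leq i<t}\,(\hs_{i+1}+1)(u_i+1).
\]
\end{theorem}

\pf Take a codeword with $\ell\geq 1$ non-zero rows, and let $i$ be the
largest index with $\ell\leq\hs_i$. Suppose that $c_{a,b}\neq 0$ and that
row $a$ has weight at most $u_i$. Let $A$ be the set of the other non-zero
rows and $B$ the set of the other non-zero positions of row $a$.
Then~(\ref{formula}) gives $c_{a,b}=0$, a contradiction. So every non-zero
row has weight at least $u_i+1$. As $u_t=n$, this forces $i<t$, and then
$\ell\geq\hs_{i+1}+1$ by the choice of $i$. The weight of the codeword is
thus at least $(\hs_{i+1}+1)(u_i+1)$.

For the other inequality we use the rank-one arrays of~\cite{bh2}. Fix
$i<t$, so that $\hs_{i+1}<m$ and $u_i<n$. A homogeneous linear system with
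more unknowns than equations has a non-zero solution. Hence there are
non-zero vectors $(v_j)$ and $(w_k)$, of weights at most $\hs_{i+1}+1$ and
$u_i+1$, such that $\sum_j\al^{rj}v_j=0$ for $0\leq r<\hs_{i+1}$ and
$\sum_k\al^{ek}w_k=0$ for $0\leq e<u_i$. For the array $c_{j,k}=v_jw_k$,
the sum in~(\ref{check}) equals
\[
\Big(\sum_jf(\al^j)v_j\Big)\Big(\sum_kg(\al^k)w_k\Big).
\]
If $\deg f<\hs_h$ and $\deg g<u_h$, then the first factor vanishes when
$h>i$ and the second when $h\leq i$. By Lemma~\ref{char}, the array is a
non-zero codeword of weight at most $(\hs_{i+1}+1)(u_i+1)$. \eop

\subsection{Transpose Arrays and Iterative Decoding}
\label{transp}

Blaum and Hetzler attach particular importance to their transposition
theorem, which they prove by interchanging two summations. That symmetry
is already visible in~(\ref{check}).

\begin{theorem}[{\cite[Theorem~18]{bh2}}]
\label{transpose}
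Put $u_{-1}=0$, and let $\uu'$ be the non-decreasing vector in which
$u'_i=\hs_{t-i}$ occurs $s'_i=u_{t-i}-u_{t-i-1}$ times, $0\leq i\leq t$.
The transposes of the arrays in $\C(n,\uu)$ are exactly the arrays of the
$t$-level EII code $\C(m,\uu')$.
\end{theorem}

\pf We have $0\leq u'_0<\cdots<u'_t=m$, $s'_i\geq 1$ for $i<t$, and
$s'_t\geq 0$, so the parameters are admissible. A telescoping sum gives
$\hs'_i=u_{t-i}$. The degree bounds $(\hs'_i,u'_i)$ for $\C(m,\uu')$ are
therefore the bounds $(\hs_{t-i},u_{t-i})$ for $\C(n,\uu)$ in reverse
order. Transposing an array interchanges the roles of $f$ and $g$
in~(\ref{check}), and Lemma~\ref{char} completes the proof. \eop

In~\cite{bh2}, this theorem is used to alternate between decoding on rows
and decoding on columns. Formula~(\ref{formula}) does not have to choose a
direction, since each of the other erasures may be crossed out by either
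its row or its column. It can therefore apply when the alternation stalls.

\begin{example}
\label{ex2}
Take $\C(4,(0,1,2,3))$ over $GF(8)$. Here $u_i=i$ and $\hs_i=4-i$, the code
equals its transpose, and~(\ref{formula}) is available whenever
$|A|+|B|\leq 2$. Consider the pattern
\[
\begin{array}{|c|c|c|c|}
\hline
 &E&E&E\\ \hline
E& & & \\ \hline
E& & & \\ \hline
 & & &E\\ \hline
\end{array}
\]
All four rows and all four columns contain erasures, while $u_0=0$ and
$\hs_1=3$. So neither the row decoder nor the column decoder of~\cite{bh2}
can start. With $A=B=\{0\}$, however, (\ref{formula}) recovers $c_{3,3}$.
The rows then have $3,1,1,0$ erasures, and Theorem~\ref{main} applies with
levels $3,2,1,0$. \eop
\end{example}

\section{EII Codes with Arbitrary Nested Codes}
\label{nested}

Blaum~\cite{b2} extended Theorem~\ref{main} to component codes that need
not be RS codes, again by triangulation and induction. Keeping only the
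polynomial $f$ in our argument proves this extension as well. The idea of
confining a row of a codeword with few non-zero rows to a small component
code is taken from minimum distance proofs; see~\cite{b2} and, for
matrix-product codes, \cite{hlr}.

\begin{theorem}[{\cite[Theorem~2]{b2}}]
\label{general}
Let $\{0\}=\C_t\subseteq\cdots\subseteq\C_0$ be linear codes of length $n$
over $GF(q)$. Let $s_0,\ldots,s_t\geq 0$, with $\hs_i$ and $m$ as before,
and let $\al$ have order at least $m$. Consider the code of all $m\times n$
arrays with rows in $\C_0$ that satisfy~(\ref{sums}) for $1\leq i\leq t$.
Give levels to the rows as in Theorem~\ref{main}. If the erased positions
of every row of level $i$ form a pattern correctable in $\C_i$,
$0\leq i\leq t$, then all the erasures can be corrected.
\end{theorem}

\pf A linear code corrects an erasure pattern if and only if no non-zero
codeword is supported on it. Suppose that the array code has such a
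codeword. Choose a non-zero row $\uc_a$ of least level $i$, and let $f$ be
the product of the factors $x-\al^j$ over the other non-zero rows. Then
$\deg f<\hs_i$, so~(\ref{sums}) and linearity give
\[
f(\al^a)\,\uc_a=\sum_jf(\al^j)\,\uc_j\in\C_i.
\]
This is a non-zero word of $\C_i$ supported on the erasures of row $a$, a
contradiction. \eop

\section{Conclusions}
\label{conclusions}

The erasure-correcting capability of EII codes follows from one explicit
parity check per erased symbol. This check replaces the triangulation and
the component decoders of the earlier proofs, while the argument remains
constructive and covers all the parameters of the original theorem. The
same family of checks gives the dimension, the minimum distance and the
transposition theorem. The simplification concerns the proof; we make no
claim that~(\ref{formula}) is faster to evaluate than the existing
decoders.

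\end{document}
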